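\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{definition}{Definition}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ad}{ad}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\Sch}{\mathbb S}

\begin{document}

\title{Higher commutative cohomology of Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In characteristic zero, we construct the cohomology theory of Lie algebras whose lowest group is the space of commutative $2$-cocycles, answering a question of Dzhumadil'daev and Zusmanovich. We show that it is governed by vector fields on the line, and has finitely many types of cochains in each degree. We describe commutative $2$-cocycles on all Lie algebras, prove that the operad of two-sided Alia algebras is not Koszul, and compute the higher groups for semisimple Lie algebras without $sl(2)$ summands.
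\end{abstract}

\maketitle

\section*{Introduction}

Let $L$ be a Lie algebra over a field $K$. If in the definition of a $2$-cocycle one asks for symmetry in place of skew-symmetry, one gets a \textit{commutative $2$-cocycle}: a symmetric bilinear form $\varphi$ on $L$ such that
\begin{equation}\label{cocycle}
\varphi([x,y],z) + \varphi([z,x],y) + \varphi([y,z],x) = 0 .
\end{equation}
The model example comes from vector fields on the line. A commutative associative algebra with a derivation $a \mapsto a'$ is a Lie algebra under the bracket
\begin{equation}\label{wronskian}
[a,b] = ab' - a'b ,
\end{equation}
and $\varphi(a,b) = \chi(ab)$ satisfies (\ref{cocycle}) for every linear form $\chi$.

Such forms were met in the theory of two-sided Alia algebras \cite{alia} and in the second cohomology of current Lie algebras \cite{without-unit}. More recently they gave rise to anti-pre-Lie algebras \cite{liu-bai}. Dzhumadil'daev and Zusmanovich \cite{dz} proved that a simple Lie algebra carries a nonzero commutative $2$-cocycle exactly when it satisfies the standard identity of degree $5$, and computed these cocycles in many cases.

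They left open the question suggested by the name: \textit{of which cohomology theory are these the cocycles?} They report that the obvious guesses fail, and propose to look for an answer in the operadic cohomology of two-sided Alia algebras. They also point to the same difficulty as the reason why their exact sequence, relating commutative $2$-cocycles to antiderivations, stops after three terms. In characteristic $2$ symmetric cochains do form a complex \cite{lz}, but that construction does not carry over to other characteristics.

Here we answer the question in characteristic zero. We ask of the complex what is true of the Chevalley--Eilenberg one. Cochains should be multilinear forms with prescribed symmetries, differentials should be given by universal formulas in the bracket, and free Lie algebras should have no cohomology beyond the lowest degree. Together with (\ref{cocycle}), these requirements determine groups $H^n_{comm}(L)$, $n \ge 2$, for formal reasons. The problem is to find out what the complex is, and whether it is of a manageable size. We prove that the smallest such complex has the form
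$$
0 \to (S^2 L)^* \to (\wedge^3 L)^* \to
\big(\Sch_{(3,1,1,1,1)}L \oplus \Sch_{(2,2,2,1)}L \oplus \cdots \big)^* \to \cdots ,
$$
where $\Sch_\lambda$ is a Schur functor. It is infinite, but \textit{each of its terms is dual to a finite sum of Schur functors}. The cochains that follow the cocycle equation have at least \textit{seven} arguments, which explains why they could not be guessed. The same cohomology is computed by an explicit complex built from vector fields on the line.

Behind this stands a description of the $2$-cocycles themselves: \textit{every commutative $2$-cocycle on every Lie algebra comes from the model example}, once it is lifted to a free Lie algebra.

The paper is arranged as follows. In \S\ref{functors} we define the cohomology. In \S\ref{line} we introduce a complex of differential polynomials and estimate its syzygies by means of Bott's theorem; this is the main computation. In \S\ref{free} we describe commutative $2$-cocycles on free, and hence on all, Lie algebras. In \S\ref{complex} we determine the shape of the minimal complex, and extend the exact sequence of \cite{dz} to a long one. In \S\ref{alia} we prove that the operad of two-sided Alia algebras is not Koszul. In \S\ref{simple} we turn to simple, semisimple and current Lie algebras.

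Three things are not done here. We say nothing about positive characteristic. We list the terms of the minimal complex only through seven arguments. And we do not compute the higher groups for $sl(2)$ or for the Witt algebra.

\section*{Notation and conventions}

The ground field $K$ has characteristic zero. $Z^2_{comm}(L)$ is the space of commutative $2$-cocycles on $L$, and $H_n(L)$ is the usual homology with trivial coefficients. $F(V)$ is the free Lie algebra on a vector space $V$.

$W = K[[t]]\partial$ is the Lie algebra of formal vector fields on the line. We put $e_a = t^{a+1}\partial$ for $a \ge -1$, so that $[e_a,e_b] = (b-a)e_{a+b}$, and denote by $\fn$ the span of $e_1, e_2, \dots$. As is well known, $W$ satisfies the standard identity of degree $5$,
$$
\sum_{\sigma \in S_4} (-1)^\sigma [x_{\sigma(1)},[x_{\sigma(2)},[x_{\sigma(3)},[x_{\sigma(4)},y]]]] = 0 .
$$

For a partition $\lambda$, we denote by $|\lambda|$ its size and by $\lambda'$ the conjugate partition. A sequence $T = (T_k)$ of $S_k$-modules is identified with the Schur functor $T(V) = \bigoplus_k T_k \otimes_{S_k} V^{\otimes k}$, and $k$ is called the \textit{degree}. We say that $\lambda$ \textit{occurs} in $T$ if $\Sch_\lambda$ is a summand of it.

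Differential graded (dg) objects carry a \textit{homological degree}, and the usual sign rule applies. For a dg Lie algebra $\fg$ concentrated in homological degrees $\ge 0$, $\Omega\fg$ is the cobar construction on its Chevalley--Eilenberg coalgebra. It is free as a graded Lie algebra, and the natural map $\Omega\fg \to \fg$ is a quasi-isomorphism \cite[Chapter 11]{lv}. For an ordinary Lie algebra $L$, the generators of $\Omega L$ are the spaces $\wedge^j L$, $j \ge 1$, placed in homological degree $j-1$. The linear part of the differential on them is the Chevalley--Eilenberg one.

\section{Lie functors and their resolutions}\label{functors}

We need a name for constructions like $L \mapsto S^2L$ or $L \mapsto L/[L,L]$. Everything in this section is standard homological algebra; see \cite{fresse}.

\begin{definition}
A \textit{Lie functor} is a right module $M$ over the Lie operad, with finite-dimensional components $M_k$, $k \ge 1$.
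\end{definition}

Thus $M_k$ is an $S_k$-module of ``expressions in $k$ arguments'', and a Lie monomial may be substituted for any argument. The value $M(L)$ on a (dg) Lie algebra $L$ is the quotient of $\bigoplus_k M_k \otimes_{S_k} L^{\otimes k}$ in which substitution of a bracket is identified with the bracket of $L$. It is right exact in $M$. On a free Lie algebra,
$$
M(F(V)) = \bigoplus_k M_k \otimes_{S_k} V^{\otimes k} ,
$$
so a sequence of Lie functors is exact if and only if it is exact on free Lie algebras. It is then exact on free graded Lie algebras as well.

A Schur functor $T$, applied to the underlying space of $L$, is a \textit{free} Lie functor, which we also denote by $T$. Morphisms between free Lie functors are the natural maps given by multilinear formulas in the bracket.

For any $M$, let $\Tor_0(M)$ be the Schur functor obtained by evaluating $M$ on abelian Lie algebras. It is the space of minimal generators of $M$; by induction on the degree, it vanishes only if $M = 0$. Covering $M$ by the free functor $\Tor_0(M)$, then covering the kernel in the same way, and so on, we get the \textit{minimal free resolution} of $M$. Its differentials vanish on abelian Lie algebras. Its terms are denoted by $\Tor_p(M)$.

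\begin{lemma}\label{derived}
Let $P_\bullet \to M$ be any free resolution, and $\fg$ a dg Lie algebra in homological degrees $\ge 0$. Then
$$
H_p(P_\bullet(\fg)) \simeq H_p(M(\Omega\fg)) .
$$
In particular, $\Tor_p(M)(V) \simeq H_p(M(\Omega V))$, where $V$ is regarded as an abelian Lie algebra.
\end{lemma}

\begin{proof}
Consider the first quadrant double complex $P_\bullet(\Omega\fg)$. It is quasi-isomorphic to $M(\Omega\fg)$, because $\Omega\fg$ is free as a graded Lie algebra. It is quasi-isomorphic to $P_\bullet(\fg)$, because Schur functors commute with homology in characteristic zero.
\end{proof}

For example, the Chevalley--Eilenberg complex is the minimal free resolution of $L \mapsto L/[L,L]$. We replace this functor by
$$
Q(L) = S^2L \,/\, \mathrm{span}\{\, [x,y]\cdot z + [z,x]\cdot y + [y,z]\cdot x \,\} ,
$$
the cokernel of a morphism $\wedge^3 \to S^2$. Clearly, $Q(L)^* = Z^2_{comm}(L)$.

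\begin{definition}
Let $T_\bullet$ be the minimal free resolution of $Q$, so that $T_p = \Tor_p(Q)$. The \textit{commutative cohomology} $H^n_{comm}(L)$, $n \ge 2$, is the cohomology of the complex $C^n_{comm}(L) = T_{n-2}(L)^*$.
\end{definition}

By construction, $H^2_{comm}(L) = Z^2_{comm}(L)$, and the higher groups vanish for free Lie algebras. A complex meeting the requirements stated in the Introduction is the dual of a free resolution of $Q$, so by Lemma \ref{derived} it has the same cohomology. At this point, however, we know nothing about $T_p$ for $p \ge 2$.

\section{Vector fields on the line}\label{line}

Let $K\{V\}$ be the polynomial algebra in symbols $v_a$, where $a \ge -1$, depending linearly on $v \in V$. The assignment $v \mapsto \sum_a v_a e_a$ extends to a homomorphism of Lie algebras
$$
F(V) \to K\{V\}[[t]]\partial, \qquad f \mapsto \sum_a f_a e_a .
$$
If $v_a$ is identified with $v^{(a+1)}/(a+1)!$, then $K\{V\}$ becomes the algebra of differential polynomials, and $f_{-1}$ is the value of $f$ under the bracket (\ref{wronskian}).

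Give $v_a$ the \textit{weight} $-a$. Then $f_a$ has weight $-a$ for every $f \in F(V)$. The Lie algebra $\fn$ acts on $K\{V\}$ by the derivations dual to its adjoint action on $W$:
$$
e_n \bullet v_a = (2n-a)\, v_{a-n} ,
$$
where $v_b = 0$ for $b < -1$. The same formula holds for every $f_a$, since $\ad e_n$ is a derivation of $W$. Consequently, a substitution $v \mapsto f$ induces an algebra homomorphism $v_a \mapsto f_a$ which respects both the weight and the action of $\fn$.

Give $e_n^*$ the weight $-n$, and let $\cC$ be the part of weight $2$ of the cochain complex
$$
C^\bullet(\fn, K\{V\}) = \wedge^\bullet(e_1^*, e_2^*, \dots) \otimes K\{V\} .
$$
By what was just said, $\cC = (\cC^0 \to \cC^1 \to \cdots)$ is a complex of Lie functors. It is finite-dimensional in each degree. We place $\cC^q$ in homological degree $-q$, and put $I = H^0(\cC)$. Thus $I$ consists of the $\fn$-invariant differential polynomials of weight $2$. In geometric terms, these are the invariant differential operators which take vector fields on the line to a section of the square of the tangent bundle.

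We are going to estimate the homology of the total complex $\cC(\Omega V)$ for abelian $V$. Consider the free graded-commutative algebra on $\bigoplus_{j \ge 2} \wedge^j R$, where $R$ is a vector space and $\wedge^j R$ has homological degree $j-1$. Let $B_{m,s}(R)$ be its component with $m$ factors and of homological degree $s$. For example, $B_{m,m}(R) = \wedge^m(\wedge^2 R)$. If $\mu$ occurs in $B_{m,s}$, then
\begin{equation}\label{size}
s \ge m, \qquad |\mu| = s+m, \qquad \mu_1 \le m .
\end{equation}

\begin{proposition}\label{bott}
Suppose a partition $\lambda$ of $k$ occurs in $H_p(\cC(\Omega V))$. Put $i = k-2-p$. Then $i \ge 0$, and there are $m \ge 0$ and a partition $\mu$ occurring in $B_{m,k-2}$ such that
\begin{equation}\label{lambda}
\lambda = (\mu_1 - 1, \dots, \mu_i - 1, \; b, \; \mu_{i+1}, \mu_{i+2}, \dots), \qquad b = i+2-m .
\end{equation}
The Euler characteristic of the part of degree $k$ of $\cC(\Omega V)$ is the sum of $(-1)^p\, \Sch_\lambda V$ over all $p, m, \mu$ for which {\rm (\ref{lambda})} is a partition, with $\mu$ counted with its multiplicity.
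\end{proposition}

\begin{proof}
We may assume that $2k \le \dim V < \infty$. The complex $\cC(\Omega V)$ is the part of weight $2$ of the free graded-commutative algebra on the spaces
$$
\wedge^j V \otimes e_a^*, \qquad j \ge 1,\ a \ge -1 \quad\text{or}\quad j = 0,\ a \ge 1 .
$$
Such a generator has degree $j$, weight $-a$, and homological degree $j-1$. The differential is dual to the bracket of the graded Lie algebra $\fn \oplus (W \otimes \wedge^{>0} V^*)$.

The generators with $(j,a) = (1,-1)$ are cycles, since $[\fn, W]$ has no component along $e_{-1}$. They generate a polynomial algebra $S(V)$, in which $V$ has weight $1$. The remaining generators form the spaces
$$
Y_s = \bigoplus_{j=0}^{s+1} \wedge^j V \otimes e_{s-j}^*, \qquad s \ge 1 ,
$$
where $s = j+a$ is the degree minus the weight. In degree $k$ and weight $2$, the numbers $s$ of the factors of a monomial add up to $k-2$.

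Filter the complex by the number $m \le k-2$ of factors from the spaces $Y_s$. The part of the differential which preserves $m$ is $S(V)$-linear, and comes from the brackets $[e_{-1}, e_{a+1}] = (a+2)e_a$. On generators, it is a nonzero multiple of the Koszul map
$$
\wedge^j V \otimes e_a^* \to V \otimes \wedge^{j-1} V \otimes e_{a+1}^* .
$$

Pass to sheaves on $\mathbb P = \mathrm{Proj}\, S(V)$, and let $R$ be the kernel of $V \otimes \cO \to \cO(1)$. The complex $S(V) \otimes Y_s$ becomes the truncated Koszul complex
$$
\wedge^{s+1} V \otimes \cO(-1) \to \wedge^s V \otimes \cO \to \dots \to V \otimes \cO(s-1) \to \cO(s) .
$$
Its only homology is the bundle $\wedge^{s+1} R \otimes \cO(-1)$, at the left end, that is, in homological degree $s$.

In degree $k$, the $m$th quotient of our filtration is the complex of global sections of a summand of the $m$th graded symmetric power of the sum of these complexes, twisted by $\cO(2)$. This summand has the only homology $B_{m,k-2}(R) \otimes \cO(2-m)$, in homological degree $k-2$. Its terms are sums of line bundles $\cO(n)$ with $n \ge 2-m > -\dim V$, so they have no higher cohomology. Hence the $p$th homology of the $m$th quotient is
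$$
H^{k-2-p}\big(\mathbb P,\; B_{m,k-2}(R) \otimes \cO(2-m)\big) .
$$

By Bott's theorem \cite[\S 4.1]{weyman}, $H^i(\mathbb P, \Sch_\mu R \otimes \cO(n))$ is the irreducible $GL(V)$-module with the highest weight $(\mu_1-1, \dots, \mu_i-1, n+i, \mu_{i+1}, \dots)$ if this sequence is non-increasing, and is zero otherwise. For $n > -\dim V$ such a weight is a partition. Both claims now follow from the spectral sequence of the filtration.
\end{proof}

We will use the known decomposition of $\wedge^m(\wedge^2 R)$ \cite[Chapter I, \S 5, Example 9]{macdonald}. It is the sum of $\Sch_\nu R$, where $\nu = (a_1-1, a_2-1, \dots \,|\, a_1, a_2, \dots)$ in Frobenius notation, $a_1 > a_2 > \dots > 0$, and $\sum a_j = m$. In particular,
\begin{equation}\label{nu}
\nu_1 \ge \nu_1' - 1, \qquad \nu_1' + \nu_2' \le m+3 .
\end{equation}

\begin{lemma}\label{estimate}
Suppose a partition $\lambda$ of $k$ occurs in $H_p(\cC(\Omega V))$. Then:
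\begin{enumerate}
\item[(i)] $p \ge 0$, and if $p = 0$, then $\lambda = (2)$;
\item[(ii)] if $p = 1$, then either $\lambda$ is $(1^3)$ or $(1^4)$, or $k \ge 6$ and $\lambda$ has at least $k-2$ rows;
\item[(iii)] $k - \lambda_1 \le 4p+3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $i, m, \mu, b$ as in Proposition \ref{bott}, and put $u = k-2-m \ge 0$. Then
$$
u = p - 2 + b, \qquad k = m+u+2 = p+i+2 .
$$

If $i = 0$, then $2-m \ge \mu_1$. So either $m = 0$, $\lambda = (2)$ and $p = 0$; or $m = 1$, $\lambda = (1^k)$ and $p = k-2 \ge 1$. All three claims hold in these cases.

Let $i \ge 1$. Then $\mu_i \ge b+1$, so $i(b+1) \le |\mu| = 2m+u$. Substituting $m = i+2-b$ and $u = p-2+b$, we get
\begin{equation}\label{key}
(i+1)(b-1) \le p+1 .
\end{equation}

(i) If $p \le 0$, then $u \ge 0$ gives $b \ge 2$, contrary to (\ref{key}).

(ii) If $p = 1$, then $b \ge 1$. For $b \ge 2$, (\ref{key}) forces $i = 1$, $b = 2$, $m = 1$, and then $\mu_1 \ge 3$ contradicts (\ref{size}). So $b = 1$, $u = 0$, $i = m-1$. The partition $\mu$ occurs in $\wedge^m(\wedge^2)$, and $\mu_{m-1} \ge 2$, $\mu_m \le 1$. For $m = 2$ we have $\mu = (2,1,1)$ and $\lambda = (1^4)$. For $m = 3$, neither $(3,1,1,1)$ nor $(2,2,2)$ is suitable. For $m \ge 4$ we have $k = m+2 \ge 6$, and $\lambda_m = b = 1$.

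(iii) If $b \ge 2$, then $i \le p$ by (\ref{key}), so $k \le 2p+2$.

To treat the remaining cases, note that $u$ is the sum of the numbers $j-2$ over the factors $\wedge^j$ in any summand of $B_{m,k-2}$. So the factors with $j \ge 3$ have total degree at most $3u$. Therefore $\mu$ contains a partition $\nu$ which occurs in $\wedge^{m'}(\wedge^2)$ for some $m' \le m$, and $|\mu| - |\nu| \le 3u$.

If $b = 1$, the first two columns of $\mu$ have length at least $i = m-1$. By (\ref{nu}), $2(m-1) \le m+3+3u$. Hence $k = m+u+2 \le 4u+7 = 4p+3$.

If $b = 0$, then $\mu_1' = i = m-2$. By (\ref{nu}), $\mu_1 \ge \nu_1 \ge m-3-3u$. Hence $k - \lambda_1 \le 4u+6 = 4p-2$.
\end{proof}

\begin{proposition}\label{vanish}
The complex $\cC$ is exact at $\cC^q$ for $q > 0$, and $\Tor_p(I)(V) \simeq H_p(\cC(\Omega V))$. The $S_k$-module $I_k$ is isomorphic to the component of degree $k-2$ of the coinvariant algebra of $S_k$.
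\end{proposition}

\begin{proof}
Put $N = \cC/I$, so that $H^0(N) = 0$. The complex $I(\Omega V)$ lies in homological degrees $\ge 0$. By Lemma \ref{estimate}(i) and the long exact sequence, $N(\Omega V)$ has no homology in negative homological degrees.

Suppose $N$ is not acyclic, and take the least $k$ such that $N_k$ is not. Filter the part of degree $k$ of $N(\Omega V)$ by the number $j$ of generators of $\Omega V$ involved. The quotients with $j < k$ are acyclic, and the one with $j = k$ is $N_k \otimes_{S_k} V^{\otimes k}$. For large $V$, the latter has homology in a negative homological degree, a contradiction.

Thus $I \to \cC$ is a quasi-isomorphism. Then so is $I(\Omega V) \to \cC(\Omega V)$, and Lemma \ref{derived} gives the second claim.

Multilinear differential polynomials in $k$ variables are identified with $K[\xi_1, \dots, \xi_k]$, a polynomial of degree $d$ having weight $k-d$. Taking the Euler characteristic of $\cC_k$, we see that the character of $I_k$ is the coefficient of $z^{k-2}$ in
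$$
\prod_{n \ge 1} (1-z^n) \cdot \sum_{d \ge 0} \mathrm{ch}\, K[\xi_1, \dots, \xi_k]_d \; z^d .
$$
The factors with $n > k$ do not affect this coefficient. Without them, this is the graded character of the coinvariant algebra.
\end{proof}

The vanishing and the character formula in Proposition \ref{vanish} are of the kind found by Feigin and Fuchs \cite{ff}, and we claim no novelty for them. What we need beyond them is the control of generators and relations given by Lemma \ref{estimate}. Computing syzygies by Bott's theorem is the method of Kempf, Lascoux and Weyman \cite{weyman}.

\section{Free Lie algebras}\label{free}

Lemma \ref{estimate}(ii) leaves a few candidates for relations in $I$. We show that they all follow from the cocycle equation. Alternating sums are encoded by an odd variable, a device used for vector fields in \cite{n-comm}.

\begin{lemma}\label{alt}
None of the partitions listed in Lemma {\rm \ref{estimate}(ii)} occurs in the sequence of $S_k$-modules $Q_k$.
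\end{lemma}

\begin{proof}
Let $L$ be a free Lie algebra, and $\varphi: L \times L \to Q(L)$ the universal cocycle. Extend the bracket and $\varphi$ to the superalgebra $\widetilde L = L \otimes \wedge(\theta_1, \dots, \theta_n)$. To alternate a multilinear expression in $x_1, \dots, x_n$ is the same as to substitute the odd element $\xi = \sum_j x_j \otimes \theta_j$ for all these variables. The cocycle equation takes the form
\begin{equation}\label{super}
\varphi(x,[y,z]) = -\varphi([x,y],z) + (-1)^{|x||y|} \varphi(y,[x,z]) .
\end{equation}

Put $D = \ad\xi$ and $\eta = \frac12 [\xi,\xi]$. Then $\ad\eta = D^2$ and $D\eta = 0$, so the subalgebra generated by $\xi$ is spanned by $\xi$ and $\eta$. Taking $x = \xi$ and $y = \xi$ or $y = \eta$ in (\ref{super}), we get
$$
\varphi(\xi, Dv) = -\varphi(\eta, v), \qquad \varphi(\xi, D^2v) = \varphi(\eta, Dv)
$$
for all $v \in \widetilde L$. Comparing the two gives $\varphi(\eta, Dv) = 0$. The first equality for $v = \xi$ and $v = \eta$ gives $\varphi(\xi,\eta) = \varphi(\eta,\eta) = 0$. This excludes $(1^3)$ and $(1^4)$.

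Define operators on $\widetilde L \otimes \widetilde L$ by
$$
\ell(y \otimes z) = Dy \otimes z, \qquad r(y \otimes z) = (-1)^{|y|}\, y \otimes Dz .
$$
They satisfy $r\ell = -\ell r$. Regard $\varphi$ and the bracket $\beta$ as linear maps on $\widetilde L \otimes \widetilde L$. Then $D\beta = \beta(\ell + r)$, and (\ref{super}) gives
\begin{equation}\label{lr}
\varphi(\xi, \beta(w)) = \varphi((r-\ell)w), \qquad \varphi(\eta, \beta(w)) = \varphi((r^2-\ell^2)w) .
\end{equation}

The polynomials $g$ in $\ell$ and $r$ such that $\varphi \circ g = 0$ form a right ideal $J$. Taking $v = \beta(w)$ in the equalities $\varphi(\xi,Dv) + \varphi(\eta,v) = 0$ and $\varphi(\eta,Dv) = 0$, we see that $J$ contains
$$
r^2 - \ell^2 - \ell r \qquad\text{and}\qquad r^3 + \ell r^2 - \ell^2 r - \ell^3 .
$$
Multiplying the first element on the right by $\ell$ and by $r$, we get $\ell^3 \equiv r^3 \equiv \ell^2 r + \ell r^2$ modulo $J$. The second element then gives
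$$
\ell^3 \equiv r^3 \equiv 2\ell^2 r \equiv 2\ell r^2 .
$$
Now multiply $\ell^2 r \equiv \ell r^2$ on the right by $\ell$ and by $r$, and multiply $\ell^3 \equiv 2\ell^2 r$ by $r$:
$$
-\ell^3 r \equiv \ell^2 r^2 \equiv \ell r^3, \qquad \ell^3 r \equiv 2\ell^2 r^2 .
$$
So these three monomials lie in $J$, and then so do $\ell^4 \equiv -2\ell^3 r$ and $r^4 \equiv 2\ell^2r^2$. Thus $J$ contains all monomials of degree $\ge 4$.

An expression in $Q$ of degree $n$ in $\xi$, and linear in two more variables $y, z$, is a linear combination of terms
$$
\varphi(D^a y, D^c z), \qquad \varphi(\xi, [D^a y, D^c z]), \qquad \varphi(\eta, [D^a y, D^c z]) .
$$
By (\ref{lr}), it equals $\varphi(g(y \otimes z))$ for a polynomial $g$ homogeneous of degree $n$, and hence vanishes if $n \ge 4$. So for $k \ge 6$, no nonzero element of $Q_k$ is alternating in $k-2$ variables. But an irreducible $S_k$-module whose diagram has at least $k-2$ rows contains such an element.
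\end{proof}

\begin{theorem}\label{th-free}
The map $f \cdot g \mapsto f_{-1}g_{-1}$ is an isomorphism of Lie functors $Q \to I$. In particular, $Q(F(V))$ is embedded in the algebra of differential polynomials, and the dimension of $Q_k$ is the number of permutations of $k$ letters with $k-2$ inversions.
\end{theorem}

\begin{proof}
The elements $f_{-1}$ are $\fn$-invariant and have weight $1$. By the model example, the map is well defined on $Q$. It is bijective in degree $2$.

By Proposition \ref{vanish} and Lemma \ref{estimate}(i), $I$ is generated in degree $2$. So the map is surjective, and induces an isomorphism $\Tor_0(Q) \to \Tor_0(I)$. If $Z$ is its kernel, the long exact sequence shows that $\Tor_0(Z)$ is a quotient of $\Tor_1(I)$. On the other hand, as a sequence of $S_k$-modules, $\Tor_0(Z)$ is a subquotient of $Q$. By Lemmata \ref{estimate}(ii) and \ref{alt}, no partition occurs in both. Hence $\Tor_0(Z) = 0$ and $Z = 0$.

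The dimension is read off from Proposition \ref{vanish}, since the Hilbert series of the coinvariant algebra counts permutations by inversions.
\end{proof}

\begin{corollary}\label{all}
Let $L = F(V)/J$ be any Lie algebra. The commutative $2$-cocycles on $L$ are exactly the forms
$$
\varphi(f+J,\, g+J) = \chi(f_{-1}\, g_{-1}) ,
$$
where $\chi$ is a linear form on $K\{V\}$ vanishing on the products $f_{-1}g_{-1}$ with $f \in J$, $g \in F(V)$.
\end{corollary}

\begin{proof}
Lift $\varphi$ to a linear form on $Q(F(V))$, and extend it to $K\{V\}$ by Theorem \ref{th-free}. The converse is the model example.
\end{proof}

If $f$ is an identity of $W$, then $f_a = 0$ for all $a$. So the values of every identity of $W$ lie in the radical of every commutative $2$-cocycle. In particular, a Lie algebra with a nondegenerate commutative $2$-cocycle belongs to the variety generated by $W$. For the standard identity, this is the content of the proof of \cite[Lemma 2.1]{dz}.

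The closest earlier results concern operations with values in vector fields. Molev \cite{molev} identified the multilinear Lie polynomials of degree $k$ on $W$ with the component of degree $k-1$ of the coinvariant algebra. Dotsenko, Mashurov and Sartayev \cite{dms} proved that they exhaust the invariant operations. The surjectivity in Theorem \ref{th-free} is an analog of the latter result. The injectivity, which says that (\ref{cocycle}) implies all relations, is a statement of a different kind.

\section{The complex}\label{complex}

\begin{theorem}\label{th-main}
The minimal complex $C^{p+2}_{comm}(L) = T_p(L)^*$ has the following properties.
\begin{enumerate}
\item[(i)] $T_0 = S^2$ and $T_1 = \wedge^3$. The functor $T_2$ vanishes in degrees $\le 6$, and its component of degree $7$ is $\Sch_{(3,1,1,1,1)} \oplus \Sch_{(2,2,2,1)}$.
\item[(ii)] Every $T_p$ is a finite sum of irreducible Schur functors. In particular, if $L$ is finite-dimensional, then so is each $H^n_{comm}(L)$.
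\item[(iii)] $T_p \ne 0$ for all $p \ge 0$.
\item[(iv)] For any Lie algebra $L$, $H^{p+2}_{comm}(L) \simeq H_p(\cC(\Omega L))^*$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The first two terms come from the definition of $Q$. Let $Z$ be the kernel of the morphism $\wedge^3 \to S^2$. The multilinear parts of degree $k$ of $S^2F(V)$ and $\wedge^3F(V)$ have as dimensions the Stirling numbers of the first kind. Together with Theorem \ref{th-free}, this gives
$$
\begin{array}{c|rrrrrr}
k & 2 & 3 & 4 & 5 & 6 & 7 \\ \hline
S^2F(V) & 1 & 3 & 11 & 50 & 274 & 1764 \\
\wedge^3F(V) & 0 & 1 & 6 & 35 & 225 & 1624 \\
Q & 1 & 2 & 5 & 15 & 49 & 169 \\ \hline
Z & 0 & 0 & 0 & 0 & 0 & 29
\end{array}
$$
Hence $T_2$ begins in degree $7$, and by minimality the $T_p$ with $p \ge 3$ vanish in degrees $\le 7$. So the component of degree $7$ of $T_2$ is the Euler characteristic of Proposition \ref{bott} for $k = 7$.

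Here $b \ge 2$ is excluded by (\ref{size}) and (\ref{key}). The case $b = 0$ is excluded because the partitions occurring in $B_{m,5}$ have more than $m-2$ rows. So $b = 1$, $p = 6-m$, and we need the partitions $\mu$ with $\mu_2' = m-1$. We use Pieri's rule, the decomposition of $\wedge^m(\wedge^2)$ recalled above, and $S^2(\wedge^3) = \Sch_{(2^3)} \oplus \Sch_{(2,1^4)}$:
$$
\begin{array}{c|l|l}
m & B_{m,5} & \lambda \\ \hline
1 & \wedge^6 & (1^7) \\
2 & \wedge^2 \otimes \wedge^5 \;\oplus\; \wedge^3 \otimes \wedge^4 & 2\,(1^7) \\
3 & \wedge^2(\wedge^2) \otimes \wedge^4 \;\oplus\; \wedge^2 \otimes S^2(\wedge^3) & 2\,(2,1^5) + 2\,(1^7) \\
4 & \wedge^3(\wedge^2) \otimes \wedge^3 & (3,1^4) + (2^3,1) + (2^2,1^3) + 2\,(2,1^5) + (1^7) \\
5 & \wedge^5(\wedge^2) & (2^2,1^3)
\end{array}
$$
The alternating sum is $(3,1^4) + (2^3,1)$. Its dimension is $15+14 = 29$, in agreement with the first table.

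(ii) We use induction on $p$. Let $p \ge 1$, and suppose $T_{p-1}$ is a finite sum. By construction, $T_p = \Tor_0(Z)$ for a Lie subfunctor $Z$ of $T_{p-1}$. By Theorem \ref{th-free}, Proposition \ref{vanish} and Lemma \ref{estimate}(iii), any $\lambda$ occurring in $T_p$ has $h \le 4p+3$ boxes outside the first row. It remains to bound $\lambda_1$ for a fixed $h$.

Let $V$ have a basis $x, y_1, \dots, y_h$. The module $\Sch_\lambda V$ has a nonzero vector of degree $\lambda_1$ in $x$ which is multilinear in $y_1, \dots, y_h$. Let $P$ be the part of $T_{p-1}(F(V))$ which is multilinear in $y_1, \dots, y_h$. It is a module over $K[\xi_1, \dots, \xi_h]$, graded by the degree in $x$, where $\xi_j$ acts as the substitution $y_j \mapsto [y_j,x]$.

The Lie algebra $F(V)$ is spanned by $x$ and by commutators of the elements $\xi_j^n y_j$. As $T_{p-1}$ is a summand of a finite sum of tensor powers, the module $P$ is finitely generated. By Hilbert's basis theorem, so is its submodule $P' = P \cap Z(F(V))$. The part of $T_p(V)$ which is multilinear in $y_1, \dots, y_h$ is a quotient of $P' / \sum_j \xi_j P'$. So it is finite-dimensional, and $\lambda_1$ is bounded.

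(iii) Let $q(u) = \sum_k \dim Q_k\, u^k/k!$, and let $t_p$ be the similar series for the Schur functor $T_p$. The series of the free Lie algebra is $-\log(1-u)$, so
\begin{equation}\label{series}
q(u) = \sum_p (-1)^p\, t_p(-\log(1-u)) .
\end{equation}
If some $T_p$ vanished, so would all the following ones, and by (ii) $q$ would be a nonconstant polynomial in $\log(1-u)$. But $\dim Q_k \le 4^k$, since $Q_k$ is embedded in the space of forms of degree $k-2$ in $k$ variables. So $q$ is an entire function, a contradiction.

(iv) By Lemma \ref{derived}, it is enough to show that $Q(\Omega L) \to \cC(\Omega L)$ is a quasi-isomorphism. Filter both complexes by the homological degree coming from $\Omega L$. This increasing filtration is exhaustive and bounded below. On its quotients the map is a quasi-isomorphism by Proposition \ref{vanish} and Theorem \ref{th-free}.
\end{proof}

By (i), there is no linear relation among the instances of (\ref{cocycle}) in six or fewer variables, other than those expressing their multilinearity and skew-symmetry. So any natural continuation of the complex $(S^2L)^* \to (\wedge^3L)^*$ by forms in at most six arguments has zero differential.

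The complex in (iv) is entirely explicit. For finite-dimensional $L$, it is the part of weight $2$ of the cochain algebra of the dg Lie algebra
$$
\fn \oplus \big(W \otimes C^{>0}(L,K)\big) ,
$$
where $C^\bullet(L,K)$ is the Chevalley--Eilenberg algebra. This is a version of representation homology \cite{bfprw}, with $W$ in place of a reductive Lie algebra.

There is a geometric reason for the appearance of $W$. For $\chi \in L^*$, the form $\chi \otimes \chi$ satisfies (\ref{cocycle}) if and only if $\chi \wedge d\chi = 0$, which is the integrability condition for a foliation of codimension $1$. The Maurer--Cartan equation in $W \otimes C^1(L,K)$ is the Godbillon--Vey sequence of such a foliation.

We now return to the exact sequence
$$
0 \to Z^2_{comm}(L) \to ADer(L,L^*) \to C(L)
$$
of \cite[Proposition 1.1]{dz}. The space of antiderivations $ADer(L,L^*)$ and the space of skew-symmetric cyclic forms $C(L)$ are dual, respectively, to
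\begin{align*}
Q'(L) &= L \otimes L \,/\, \mathrm{span}\{\, [x,y] \otimes z + x \otimes [y,z] - y \otimes [x,z] \,\} , \\
Q''(L) &= \wedge^2 L \,/\, \mathrm{span}\{\, [x,y] \wedge z - [z,x] \wedge y \,\} .
\end{align*}
Let $ADer^p(L)$ and $C^p(L)$ be the duals of $H_p(Q'(\Omega L))$ and $H_p(Q''(\Omega L))$. For $p = 0$ we get back the two spaces above.

\begin{proposition}
For any Lie algebra $L$, the sequence continues to a long exact sequence
\begin{multline*}
0 \to Z^2_{comm}(L) \to ADer(L,L^*) \to C(L) \to H^3_{comm}(L) \\ \to ADer^1(L) \to C^1(L) \to H^4_{comm}(L) \to \cdots
\end{multline*}
\end{proposition}

\begin{proof}
The original sequence is dual to an exact sequence of Lie functors $Q'' \to Q' \to Q \to 0$, with the first map $x \wedge y \mapsto x \otimes y - y \otimes x$. It is enough to show that this map is injective, and then to evaluate on $\Omega L$.

The proof of \cite[Lemma 1.2]{dz} shows that $[[x,y],z] \wedge t = 0$ in $Q''$. Then also $[x,y] \wedge [z,t] = [[z,t],x] \wedge y = 0$, so $Q''_k = 0$ for $k \ge 4$. In degree $2$ the injectivity is clear.

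The module $Q''_3$ is the sign representation. Let $\alpha$ and $\beta$ be the alternations of $[x,y] \otimes z$ and $x \otimes [y,z]$. The image of a generator of $Q''_3$ is a nonzero multiple of $\alpha - \beta$, while the only alternating relation in $Q'_3$ is $\alpha + 2\beta = 0$. So this image is nonzero.
\end{proof}

\section{Two-sided Alia algebras}\label{alia}

An algebra is \textit{two-sided Alia} \cite{alia} if both $[a,b]c + [b,c]a + [c,a]b$ and $a[b,c] + b[c,a] + c[a,b]$ vanish identically, where $[a,b] = ab-ba$. Equivalently, the commutator is a Lie bracket, and the symmetrized product satisfies (\ref{cocycle}). So a two-sided Alia algebra is the same as a Lie algebra $A$ with a linear map $Q(A) \to A$.

\begin{theorem}\label{th-alia}
The free two-sided Alia algebra $A$ on a space $V$ is, as a Lie algebra, freely generated by $V \oplus Q(A)$. The exponential generating series of the corresponding operad is the compositional inverse of
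\begin{equation}\label{inverse}
1 - e^{-a} - q(1-e^{-a}) = a - a^2 + \frac{a^3}{3} - \frac{a^4}{24} + \frac{a^5}{120} - \frac{a^6}{720} - \frac{a^7}{180} + \cdots ,
\end{equation}
where $q$ is the series in {\rm (\ref{series})}. This operad is not Koszul.
\end{theorem}

\begin{proof}
Define a graded space $U$ by $U = V \oplus Q(F(U))$, with $V$ in degree $1$. This makes sense by induction, since the part of degree $n$ of $Q(F(U))$ involves only the parts of $U$ of degree $< n$. The Lie algebra $A = F(U)$, with the inclusion $Q(A) \subset U \subset A$, is two-sided Alia. By the same induction, a linear map from $V$ to a two-sided Alia algebra has a unique extension to a homomorphism on $A$. So $A$ is free.

Let $a(x)$ and $u(x)$ be the exponential generating series of the multilinear parts of $A$ and $U$. Then $u = 1-e^{-a}$ and $u = x + q(u)$, which gives the left-hand side of (\ref{inverse}). By (\ref{series}) and Theorem \ref{th-main}(i),
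$$
q(1-e^{-a}) = \frac{a^2}{2} - \frac{a^3}{6} + \frac{29\,a^7}{7!} + O(a^8) ,
$$
which gives the right-hand side.

If a binary quadratic operad is Koszul, then the inverse of its series is $-g(-a)$, where $g$ is the series of the dual operad \cite{gk}. The coefficient of $a^7$ in $-g(-a)$ is nonnegative, whereas in (\ref{inverse}) it is negative.
\end{proof}

Thus the cochain complex attached to this operad by quadratic duality does not compute its operadic cohomology in general. The obstruction found here is the same $29$-dimensional space that forms the first new cochains in Theorem \ref{th-main}.

\section{Simple, semisimple and current Lie algebras}\label{simple}

By \cite[Lemma 2.1]{dz}, a Lie algebra has no nonzero commutative $2$-cocycles unless some nonzero homomorphic image of it satisfies the standard identity of degree $5$. If there is no such image, the higher groups need not vanish, but they are controlled by the usual homology.

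For a finite-dimensional semisimple Lie algebra $L$ with exponents $m_1, \dots, m_l$, let $\pi$ be the graded space with a basis in homological degrees $2m_1, \dots, 2m_l$. Recall that the cohomology of $L$ is an exterior algebra on generators of degrees $2m_j+1$ \cite{koszul}.

\begin{theorem}\label{th-simple}
Let $L$ be a Lie algebra no nonzero homomorphic image of which satisfies the standard identity of degree $5$.
\begin{enumerate}
\item[(i)] Suppose $n \ge 2$ and $H_j(L) = 0$ for $1 \le j < n$; this always holds for $n = 2$. Then $H^r_{comm}(L) = 0$ for $r < 2n$. The group $H^{2n}_{comm}(L)$ is dual to $S^2H_n(L)$ if $n$ is odd, and to $\wedge^2H_n(L)$ if $n$ is even.
\item[(ii)] If $L$ is finite-dimensional semisimple, then $H^r_{comm}(L)$ is dual to the sum, over all $p \ge 0$, of the components of $T_p(\pi)$ of homological degree $r-2-p$.
\end{enumerate}
\end{theorem}

\begin{proof}
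Let $\cV$ be the quotient of the Lie operad by the identities of $W$. By Theorem \ref{th-free}, substituting such an identity into any argument of $Q$ gives zero, so $Q$ is a right $\cV$-module. For a dg Lie algebra $F$ which is free as a graded Lie algebra, let $\overline F$ be its largest quotient which is a $\cV$-algebra. Then $Q(F) = Q(\overline F)$.

In characteristic zero, dg $\cV$-algebras form a model category \cite{hinich}. In it, an algebra which is free on generators of nonnegative homological degrees is cofibrant. A quasi-isomorphism of cofibrant algebras is a homotopy equivalence, homotopies being homomorphisms $A \to A' \otimes K[t,dt]$. For any right $\cV$-module $M$, such a homomorphism induces a map $M(A) \to M(A') \otimes K[t,dt]$. Hence $M$ preserves quasi-isomorphisms of cofibrant algebras. We apply this to $Q$ and to the functor of indecomposables.

The algebra $H_0(\overline{\Omega L})$ is a homomorphic image of $L$ satisfying the standard identity, so it is zero. Adjoining generators degree by degree in the usual way, we obtain a quasi-isomorphism $G \to \overline{\Omega L}$, where $G$ is a dg $\cV$-algebra free on a space $U$ in homological degrees $\ge 1$. By the previous paragraph and Lemma \ref{derived},
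$$
H^{r}_{comm}(L) \simeq H_{r-2}(Q(G))^*, \qquad H_j(U) \simeq H_{j+1}(L) ,
$$
where $U$ carries the linear part of the differential.

Filter $Q(G) = \bigoplus_k Q_k \otimes_{S_k} U^{\otimes k}$ by $k$. This filtration is finite in each homological degree. So there is a convergent spectral sequence
\begin{equation}\label{ss}
E^1 = \bigoplus_{k \ge 2} Q_k \otimes_{S_k} H(U)^{\otimes k} \;\Rightarrow\; H(Q(G)) ,
\end{equation}
whose differentials increase $k$.

(i) The algebra $L$ is perfect, since abelian Lie algebras satisfy the standard identity. Under our assumption, $H(U)$ begins with $H_n(L)$ in homological degree $n-1$. So $E^1$ begins in homological degree $2n-2$, where it is the graded symmetric square of $H_n(L)$, with $k = 2$. No differential can start or end there.

(ii) Regard $\pi$ as an abelian graded Lie algebra. Choosing cocycles which represent generators of the cohomology of $L$, we get a quasi-isomorphism from the cochain algebra of $\pi$ to that of $L$. Dualizing it and applying the cobar construction, we get a homomorphism $\Omega L \to \Omega\pi$ which is a quasi-isomorphism on indecomposables.

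Hence so is the composition $G \to \overline{\Omega L} \to \overline{\Omega\pi}$. Both $G$ and $\overline{\Omega\pi}$ are generated in positive homological degrees. Comparing their spectral sequences (\ref{ss}), we see that $Q(G) \to Q(\Omega\pi)$ is a quasi-isomorphism. By Lemma \ref{derived}, the homology of $Q(\Omega\pi)$ is that of $T_\bullet(\pi)$. The differential of the latter complex is zero, because $\pi$ is abelian and the resolution is minimal.
\end{proof}

The theorem applies to every simple Lie algebra without nonzero commutative $2$-cocycles, by \cite[Theorem 2.3]{dz}. It also applies to every finite-dimensional semisimple Lie algebra which has no summand $sl(2)$ over the algebraic closure of $K$, by \cite[Corollary 2.5]{dz}. We finish with two special cases.

\begin{corollary}
Let $K$ be algebraically closed, $\fg$ a finite-dimensional simple Lie algebra of rank $\ge 2$, and $A$ a commutative associative algebra with unit.
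\begin{enumerate}
\item[(i)] $H^r_{comm}(\fg) = 0$ for $r \le 5$, and $H^6_{comm}(\fg)$ is one-dimensional.
\item[(ii)] $H^2_{comm}(\fg \otimes A) = H^3_{comm}(\fg \otimes A) = 0$, and
$$
H^4_{comm}(\fg \otimes A) \simeq \big(\wedge^2(\Omega^1_A/dA)\big)^* ,
$$
where $\Omega^1_A$ is the module of K\"ahler differentials.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) We have $H_1(\fg) = H_2(\fg) = 0$ and $\dim H_3(\fg) = 1$, so Theorem \ref{th-simple}(i) applies with $n = 3$.

(ii) A homomorphism from $\fg \otimes A$ to an algebra satisfying the standard identity vanishes on $\fg \otimes 1$, and this subalgebra generates $\fg \otimes A$ as an ideal. So Theorem \ref{th-simple}(i) applies with $n = 2$. It remains to recall that $H_2(\fg \otimes A) \simeq \Omega^1_A/dA$ \cite{kassel}.
\end{proof}

\end{document}
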